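\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathscr M}
\newcommand{\sbM}{\boldsymbol{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\gP}{\mathbf P}
\newcommand{\gQ}{\mathbf Q}
\newcommand{\gT}{\mathbf T}
\newcommand{\gw}{\mathbf w}
\newcommand{\bsX}{\boldsymbol X}
\newcommand{\gell}{\boldsymbol\ell}
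\newcommand{\cl}{\operatorname{clip}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The optimal approximation constant on VC models]{The optimal approximation constant for the total variation loss on VC models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the estimation of the distributions of $n$ independent random variables for the total variation loss, on the basis of a model that may be misspecified. We build an estimator whose loss is at most twice that of any element of the model, plus a term of order $\sqrt{V/n}$, where $V$ is a VC-dimension evaluated at that element. Neither the constant 2 nor the order of the second term can be improved. The bound is an exponential deviation inequality, it requires nothing of the data beyond independence, and it covers shape constraints and regression. The constant 2 was previously known for finite models, and our result answers a question of Bousquet, Kane and Moran about infinite ones. We also show that, for general losses defined by a variational formula, the best possible constant is 3.
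\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent random variables and suppose, to begin with, that they share a distribution $P\et$. We wish to estimate $P\et$ for the total variation distance $\norm{\cdot}$ with the help of a model $\sM$ that need not contain it. If $\sM$ has dimension $V$, we look for an estimator $\widehat P$ such that, for all $P\et$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-0}
\|P\et-\widehat P\|\le \kappa\inf_{P\in\sM}\norm{P\et-P}+C\sqrt{\frac{V+\xi}{n}}.
\end{equation}
Only the first term survives when $n$ grows, so that $\kappa$ governs the accuracy in large samples. Our purpose is to find its best value.

The minimum distance estimator of \citet{Yat} satisfies \eqref{eq-0} with $\kappa=3$ when the Yatracos class, made of the sets $\{p>q\}$ for $p,q$ densities of the model, has VC-dimension $V$; see \citet{DL}. Theorem~1 of \citet{Bar} gives $\kappa=5$ in a much wider framework. It applies to other losses and to models for data that are not identically distributed. Besides, its complexity term is evaluated at the approximating point only, which is what makes shape constraints tractable. For density models, \citet{BHM} kept this last feature and brought the constant back to 3.

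\citet{BKM} proved that 3 is optimal among estimators with values in the model. They also discovered that, when the model is finite, an estimator which is allowed to leave it can reach $\kappa=2$. No smaller value is possible, by \citet{CDSS}. The remainder term for finite models was made nearly optimal by \citet{BBEKM}, and the optimal order $\sqrt{(\log|\sM|+\xi)/n}$ was recently obtained by \citet{KST} and \citet{AACSSZ}. These results are for i.i.d.\ data. By discretization they extend to totally bounded models, with the metric entropy in place of $V$. However, a model as simple as the histograms with $D$ free bins is not totally bounded. \citet{BKM} asked whether $\kappa=2$ can be reached, at any rate, as soon as the Yatracos class is VC. To our knowledge this question has remained open.

We prove that \eqref{eq-0} holds with $\kappa=2$ and a universal constant $C$, hence without any logarithmic loss. As in \citet{Bar}, the model is arbitrary, the dimension is that of the approximating point, the estimator does not depend on $\xi$, and neither the data nor the model need be i.i.d. The price is that the estimator leaves the model, which is unavoidable, and that $C$ is large. We do not consider computational issues.

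Two shorter results complete the picture. In density estimation, every $\kappa>2$ can be reached with the distribution-dependent complexity term of Baraud's theorem. For the whole family of variational losses to which that theorem applies, its constant 5 can be replaced by 3, and no estimator can do better in general.

We borrow several ideas. The reduction of the problem to that of being as close as $P\et$ to each element of the model is due to \citet{BKM}. \citet{KST} and \citet{AACSSZ} solve it for finite models by averaging densities produced by multiplicative weights. Our sequential rule is a form of defensive forecasting (\citealp{Levin}; \citealp{VTS}). The way we anchor the forecasts recalls the iteration of \citet{Halpern}, and we let negative terms absorb variances as in \citet{LRS}.

Section~\ref{sect-2} presents the framework and Section~\ref{sect-3} the estimator and its risk bound. Examples follow in Section~\ref{sect-4} and the two complements in Section~\ref{sect-5}. The main theorems are proven in Section~\ref{sect-6} and the remaining statements in Section~\ref{sect-7}.

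\section{The statistical framework}\label{sect-2}
The observations $\bsX=(X_1,\ldots,X_n)$ are independent, with values in $(E,\mathcal E)$ and arbitrary marginals $\gP\et=(P_1\et,\ldots,P_n\et)$. We write $Sf$ for $\int f\,dS$ and $\cl(y)=\min\{1,y_+\}$. The letter $C$ denotes positive universal constants that may change from line to line.

\subsection{Models and losses}
A model $\sbM$ is a countable set of $n$-tuples $\gQ=(Q_1,\ldots,Q_n)$ of probabilities. All of these are dominated by some probability $\mu$, and we fix finite nonnegative versions $q_i$ of their densities. We identify $\gQ$ with the function $q:(i,x)\mapsto q_i(x)$ on $\cZ=\{1,\ldots,n\}\times E$ and denote by $\cM$ the set of these functions. In the {\em density setting}, $\sbM=\{(Q,\ldots,Q),\,Q\in\sM\}$ and $q$ is simply a function on $E$. Except in Section~\ref{sect-var}, the loss is
\[
\gell(\gP,\gQ)=\sum_{i=1}^n\norm{P_i-Q_i},\qquad \norm{P-Q}=\sup_{A\in\mathcal E}[P(A)-Q(A)].
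\]
We let $p(i,\cdot)$ be the density of the part of $P_i\et$ which is absolutely continuous with respect to $\mu$, so that
\begin{equation}\label{eq-overlap}
\norm{P_i\et-Q_i}=1-\int (p\wedge q)(i,x)\,d\mu(x).
\end{equation}
A {\em subdensity} is a measurable $u:\cZ\to\R_+$ with $\int u(i,x)\,d\mu(x)\le1$ for all $i$.

\subsection{Degree and dimension}
The {\em degree} $V(\overline p)$ of $\overline p\in\cM$ is the smallest $V\in\{1,2,\ldots,+\infty\}$ that bounds the VC-dimension of the class $\{\{q>\overline p\},\,q\in\cM\}$. This is a one-sided version of the quantity used in \citet[Section~5.2]{Bar}.

The {\em dimension} (or pseudo-dimension) $\dim\cF$ of a class of functions is the largest $k$ for which there are points $z_1,\ldots,z_k$ and numbers $g_1,\ldots,g_k$ such that each subset of $\{1,\ldots,k\}$ is of the form $\{l,\,f(z_l)>g_l\}$ with $f\in\cF$. It does not increase when each $f$ is replaced by $z\mapsto\theta(z,f(z))$, with $\theta$ nondecreasing in its second argument. We use two classical facts about a class with $\dim\cF\le d$, $d\ge1$.
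\begin{itemize}
\item (Sauer's lemma.) For a fixed function $g$, the sets $\{f>g\}$, $f\in\cF$, have at most $(eN/d)^d$ traces on $N\ge d$ points. The same holds with $<$ or $\le$ in place of $>$.
\item \citep{Haussler} If the functions take values in $[0,1]$, then for every probability $S$ and $\delta\in(0,1]$, a $\delta$-separated subset of $\cF$ in $\mathbb L_1(S)$ has at most $e(d+1)(2e/\delta)^d\le(30/\delta)^d$ elements. In particular $\cF$ contains a $\delta$-net of at most this size.
\end{itemize}
The two notions are related by the following result, proven in Section~\ref{pf-degree}.

\begin{prop}\label{prop-degree}
For all $D\ge1$, $\dim\{\overline p\in\cM,\ V(\overline p)\le D\}\le202D$.
\end{prop}

\subsection{Some heuristics}
Consider i.i.d.\ data with density $p$. By \eqref{eq-overlap}, we need a subdensity that overlaps $q$ nearly as much as $p$ does. For any $u$, concavity gives
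\[
\int(p\wedge q-u\wedge q)\,d\mu\le\int_{q>u}(p-u)\,d\mu .
\]
One can issue successive forecasts $u_t$ of the next observation in such a way that the right-hand side is small on average over $t$, for finitely many $q$ at once.

Two obstacles arise for an infinite model. It has no finite net in general, so we first learn a reference function $\nu$ such that little is lost by truncating $q$ at a large multiple of $\nu$. Then, the sets $\{q>u_t\}$ move with $t$, and describing them all to accuracy $\eta$ costs a factor $\log(1/\eta)$. We therefore replace $u_t$ by $(m+u_t)/2$, where $m$ is the current estimate. This adds a negative term to the inequality above wherever $q$ lies between $m$ and $(m+u_t)/2$. Thanks to this term, only the values of $q$ that are close to $m$ need to be described accurately, and a chaining argument removes the logarithm.

\section{The estimator and its risk bound}\label{sect-3}
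\subsection{The estimation procedure}\label{sect-proc}
The input is a sequence $\cM_1\subset\cM_2\subset\cdots$ of possibly empty subsets of $\cM$ with $\dim\cM_d\le d$. We assume $n\ge16$, our bounds being trivial otherwise, and define $N=2^J$ by $n/16<N\le n/8$.

We use auxiliary randomness, which is averaged out at the end. First, we append to each $X_i$ an independent uniform variable on $[0,1]$. In this subsection and in Section~\ref{sect-6}, $E$ thus stands for $E\times[0,1]$ and all distributions are multiplied by the Lebesgue measure. This changes neither the distances nor the dimensions. Second, we draw a uniform permutation $\sigma$ and read the data in the order $Z_t=(\sigma(t),X_{\sigma(t)})\in\cZ$. The indices that are still unread at time $t$ form the set $R_t=\{\sigma(t),\ldots,\sigma(n)\}$.

A {\em test} is a measurable function $h:\cZ\times\R_+\to[-1,1]$, continuous in its second argument, such that $h(z,y)=0$ for $y\ge\overline u(z)$, where $\overline u$ is finite and each $\overline u(i,\cdot)$ is $\mu$-integrable. A {\em family} is a finite collection of triples $(h,\lambda,w)$, made of a test, a rate $\lambda\in(0,1/16]$ and a weight $w>0$, with total weight at most 1.

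Let $\cT$ be a set of consecutive times, and consider a family that depends only on the $Z_s$ preceding $\cT$. Its {\em forecasts} are subdensities $u_t$, $t\in\cT$, defined recursively. For each triple, set $\widetilde h=\lambda h+16\lambda^2h^2$, $\widetilde h_t(z)=\widetilde h(z,u_t(z))$ and
\[
Y_t=\widetilde h_t(Z_t)-\int(\widetilde h_tu_t)(\sigma(t),x)\,d\mu(x),\qquad K_t=\prod_{s\in\cT,\,s<t}(1+Y_s).
\]
For each $i$, the function $u_t(i,\cdot)$ is given by the next lemma applied to $H(x,y)=\sum wK_t\widetilde h((i,x),y)$, where the sum runs over the family. It depends on $Z_1,\ldots,Z_{t-1}$ only.

\begin{lem}\label{lem-neutral}
Let $H$ be bounded and measurable on $E\times\R_+$, continuous in its second argument, with $H(x,y)=0$ for $y\ge\overline u(x)$, where $\overline u$ is finite and integrable. There is a measurable $u\ge0$ with $\int u\,d\mu\le1$ such that
\[
H(x,u(x))\le\int H(x',u(x'))\,u(x')\,d\mu(x')\quad\text{for all }x\in E.
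\]
\end{lem}

The procedure has three stages.
\begin{enumerate}
\item From $Z_1,\ldots,Z_N$ we build the family described in Section~\ref{pf-ref}. The average of its forecasts over $\{N+1,\ldots,2N\}$ is a subdensity $\nu_0$.
\item We set $m_0=0$. For $j=0,\ldots,J-1$, we build from $\nu_0$ and $m_j$ the family described in Section~\ref{pf-epoch}, compute its forecasts over $\cT_j=\{2N+2^j,\ldots,2N+2^{j+1}-1\}$, and set
\[
v_t=\frac{m_j+u_t}{2}\quad(t\in\cT_j),\qquad m_{j+1}=2^{-j}\sum_{t\in\cT_j}v_t.
\]
\item We let $\widetilde P_i$ be the probability with density $m_J(i,\cdot)+1-\int m_J(i,x)\,d\mu(x)$. The estimator $\widehat P_i$ is the marginal on the original sample space of $\E[\widetilde P_i\,|\,\bsX,\ i\in R_{3N}]$, where $\bsX$ denotes the original data.
\end{enumerate}
The choices of nets, subsets and strategies made in Section~\ref{sect-6} follow fixed enumerations, so that all these objects are measurable.

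\subsection{Risk bounds}
Our main result is the following.

\begin{thm}\label{thm-1}
Let $\sbM$ be any model and $\widehat\gP$ the estimator built from the sets $\cM_d=\{\overline p\in\cM,\ 202V(\overline p)\le d\}$. For all $\gP\et$, $\overline\gP\in\sbM$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-thm1}
\frac{\gell(\gP\et,\widehat\gP)}{n}\le2\,\frac{\gell(\gP\et,\overline\gP)}{n}+C\sqrt{\frac{V(\overline p)+\xi}{n}},
\end{equation}
where $C$ is a universal constant.
\end{thm}

In comparison, for the total variation loss, Theorem~1 of \citet{Bar} has the leading term $6\gell(\gP\et,\overline\gP)-\inf_{\gQ\in\sbM}\gell(\gP\et,\gQ)$. Under the two-sided version of our VC condition, his remainder is bounded by a quantity of the same order as ours.

By Proposition~\ref{prop-degree} and the triangle inequality, Theorem~\ref{thm-1} is a consequence of the next statement. Roughly speaking, it says that the estimator is as close as the truth to any given point of the model.

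\begin{thm}\label{thm-2}
Let $\widehat\gP$ be built from any sequence $(\cM_d)_{d\ge1}$ as in Section~\ref{sect-proc}. For all $\gP\et$, $d\ge1$, $q\in\cM_d$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\gell(\widehat\gP,\gQ)\le\gell(\gP\et,\gQ)+C\sqrt{n(d+\xi)}.
\]
\end{thm}

\section{Examples}\label{sect-4}
In the density setting, we estimate with $\widehat P=n^{-1}\sum_i\widehat P_i$, where $\widehat\gP$ is the estimator of Theorem~\ref{thm-1}. By convexity, $\|\widehat P-\overline P\|\le\gell(\widehat\gP,\overline\gP)/n$. Applying Theorem~\ref{thm-2} to a point $\overline P$ that achieves the infimum below up to $1/\sqrt n$, we obtain the following result.

\begin{cor}\label{cor-density}
For all $\gP\et$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\frac1n\sum_{i=1}^n\|P_i\et-\widehat P\|\le\inf_{\overline P\in\sM}\left[\frac2n\sum_{i=1}^n\|P_i\et-\overline P\|+C\sqrt{\frac{V(\overline p)+\xi}{n}}\right].
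\]
In particular, if the data are i.i.d.\ and the Yatracos class has VC-dimension at most $V\ge1$, then \eqref{eq-0} holds with $\kappa=2$.
\end{cor}

A model that is separable for the total variation distance can be replaced by a countable dense subset. This covers every dominated model on $\R^k$, and for all such models the answer to the question of \citet{BKM} is positive.

Both terms in the bound are optimal. No constant $\kappa<2$ is possible with a remainder that tends to 0, already for histograms with two bins on large finite sets \citep{CDSS}. The order $\sqrt{(V+\xi)/n}$ is the classical minimax one for the probabilities on $V\ge2$ points, when $V+\xi\le n$.

\begin{exa}[Monotone densities]
Consider the nonincreasing densities on an unknown half-line. Their Yatracos class is not VC, but the subset $\sM_D$ of those that are piecewise constant with $D$ pieces consists of points of degree at most $CD$ \citep[Section~5.2]{Bar}. Take a countable model that contains a dense subset of each $\sM_D$. For i.i.d.\ data, with probability at least $1-e^{-\xi}$,
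\[
\|P\et-\widehat P\|\le\inf_{D\ge1}\left[2\inf_{P\in\sM_D}\norm{P\et-P}+C\sqrt{\frac{D+\xi}n}\right].
\]
\end{exa}

\begin{exa}[Regression]
Let $Q_\theta$ be the translate by $\theta\in\R$ of a distribution with a unimodal density, and $\Theta$ a countable subset of a linear subspace of $\R^n$ of dimension $D\ge1$. In the model $\{(Q_{\theta_1},\ldots,Q_{\theta_n}),\,\theta\in\Theta\}$, all degrees are at most $9.41(D+1)$, as shown in the proof of the result of \citet[Section~5.3]{Bar}. Hence, with probability at least $1-e^{-\xi}$,
\[
\frac1n\sum_{i=1}^n\|P_i\et-\widehat P_i\|\le2\inf_{\theta\in\Theta}\frac1n\sum_{i=1}^n\norm{P_i\et-Q_{\theta_i}}+C\sqrt{\frac{D+\xi}n}.
\]
The constant obtained there is 5.
\end{exa}

\section{Other complexity terms and other losses}\label{sect-5}
\subsection{Losses given by a variational formula}\label{sect-var}
Let $\ell(P,Q)=\sup_{f\in\cF}(Pf-Qf)$ for a symmetric class $\cF$, and $\gell(\gP,\gQ)=\sum_i\ell(P_i,Q_i)$. Following \citet[Section~4.1]{Bar}, assume that for $P,Q$ among the coordinates of the model, the supremum is reached at a function $f_{(P,Q)}=-f_{(Q,P)}$ whose oscillation is at most $b$. The complexity term of his Theorem~1 is then
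\[
\gw(\overline\gP)=\frac1b\,\E\sup_{\gQ\in\sbM}\Big|\sum_{i=1}^n\big(f_{(\overline P_i,Q_i)}(X_i)-P_i\et f_{(\overline P_i,Q_i)}\big)\Big|.
\]
The first part of the next proposition is the argument of \citet{BHM}, see also \citet{MS}, written in this generality. The second part shows that the constant 2 of Theorem~\ref{thm-1} depends on special properties of the total variation distance.

\begin{prop}\label{prop-var}
{\rm(i)} There is an estimator with values in $\sbM$ such that, for all $\gP\et$, $\overline\gP\in\sbM$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\gell(\gP\et,\widehat\gP)\le3\gell(\gP\et,\overline\gP)+b\big[2\gw(\overline\gP)+\sqrt{2n\xi}+1\big].
\]
{\rm(ii)} There are such a loss with $b=2$, a density model $\sM$ with $\gw\le\sqrt n$ whatever $\gP\et$, and a set $\mathscr P$ of probabilities with the following properties. Each $P\et\in\mathscr P$ satisfies $\inf_{Q\in\sM}\ell(P\et,Q)\le1/3$. For all $n$ and every probability-valued estimator based on an $n$-sample, with values in $\sM$ or not,
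\[
\sup_{P\et\in\mathscr P}\E\big[\ell(P\et,\widehat P)\big]\ge1.
\]
\end{prop}

\subsection{A distribution-dependent bound}
We return to the total variation loss, for which $f_{(P,Q)}=(\1_{p>q}-\1_{q>p})/2$ and $b=1$, and to the density setting. With independent random signs $\eps_i$, let
\[
\gw^\circ(\overline P)=\E\sup_{Q\in\sM}\Big|\sum_{i=1}^n\eps_if_{(\overline P,Q)}(X_i)\Big|.
\]
For i.i.d.\ data, the usual desymmetrization inequality gives $\gw^\circ(\overline P)\le2\gw(\overline\gP)+\sqrt n/2$.

\begin{thm}\label{thm-3}
For every density model and $\gamma\in(0,1]$, there is an estimator $\widehat P$ with the following property. For all $\gP\et$, $\overline P\in\sM$ and $\xi>0$, with probability at least $1-e^{-\xi}$, the average $P\et=n^{-1}\sum_iP_i\et$ satisfies
\[
\|P\et-\widehat P\|\le(2+\gamma)\|P\et-\overline P\|+\frac{16\gw^\circ(\overline P)+8\sqrt n}{\gamma n}+\sqrt{\frac{2\xi}n}.
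\]
\end{thm}

For i.i.d.\ data, the constant 5 of Baraud's theorem can thus be replaced by any number larger than 2 while keeping his complexity term. The same goes for the constant 3 of \citet{BHM}, whose target is the average marginal. We do not know whether $\gamma=0$ is possible in these two situations without changing the order of the remainder.

\section{Proofs of Theorems~\ref{thm-1} and~\ref{thm-2}}\label{sect-6}
As already noted, it suffices to prove Theorem~\ref{thm-2}. Consider the probabilities on $\cZ$
\[
S_t=\frac1{|R_t|}\sum_{i\in R_t}\delta_i\otimes P_i\et,\qquad\mu_t=\frac1{|R_t|}\sum_{i\in R_t}\delta_i\otimes\mu,\qquad\overline\mu=\mu_{2N+1}.
\]
Then $S_t$ is the conditional distribution of $Z_t$ given $Z_1,\ldots,Z_{t-1}$, and $S_t\ge p\cdot\mu_t$. Since $|R_t|\ge n/2$ for $t\le3N$,
\begin{equation}\label{eq-dom}
S_t\le2S_s\quad\text{and}\quad\mu_t\le2\mu_s\quad\text{for }s\le t\le3N.
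\end{equation}
Given forecasts $u_t$, we write $U_t=u_t\cdot\mu_t$, a measure of mass at most 1, and $h_t(z)=h(z,u_t(z))$.

The proof rests on three lemmas, which are established in the subsections below. The first one describes what the forecasts achieve.

\begin{lem}\label{lem-test}
Consider a family, its forecasts over $\cT$, and $\zeta>0$. With probability at least $1-e^{-\zeta}$, for all $L\ge0$, every subfamily of total weight at least $e^{-L}$ contains a triple such that
\begin{equation}\label{eq-test}
\sum_{t\in\cT}(S_t-U_t)h_t\le32\lambda\sum_{t\in\cT}U_th_t^2+\frac{2L+\zeta}\lambda.
\end{equation}
\end{lem}

The second one says that $\nu_0$ is a suitable reference function.

\begin{lem}\label{lem-ref}
There is a universal $C_0$ such that, for all $d\le N$ and $q\in\cM_d$, with probability at least $1-3e^{-d}$,
\begin{equation}\label{eq-tail}
\int(p\wedge q)\1_{q>a\nu_0}\,d\overline\mu\le C_0\left(a^{-1/6}+\sqrt{d/N}\right)\quad\text{for all }a\ge1.
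\end{equation}
\end{lem}

The third one controls, for $t\in\cT_j$, the function
\[
G_t(q)=p\wedge q+m_j\wedge q-2(v_t\wedge q).
\]

\begin{lem}\label{lem-epoch}
Let $0\le j<J$ and $\zeta>0$. With probability at least $1-e^{-\zeta}$, for all $d\le N$ and all $q\in\cM_d$ that satisfy \eqref{eq-tail},
\[
\sum_{t\in\cT_j}\int G_t(q)\,d\mu_t\le C\sqrt{2^jd}\left(1+\frac\zeta d\right).
\]
\end{lem}

Fix $d\le N$ and $q\in\cM_d$. Set $\Gamma_t(i)=\int G_t(q)(i,x)\,d\mu(x)\in[-2,2]$ and denote by $\av_t$ the average over $i\in R_t$. We apply Lemma~\ref{lem-ref}, and Lemma~\ref{lem-epoch} with $\zeta=d(J-j)$ for each $j$. With probability at least $1-5e^{-d}$,
\begin{equation}\label{eq-sum}
\sum_{t=2N+1}^{3N-1}\av_t\Gamma_t\le C\sqrt d\sum_{j=0}^{J-1}2^{j/2}(1+J-j)\le C\sqrt{Nd}.
\end{equation}
We transfer this bound to the unread indices. With $W_s=\sum_{t=2N+1}^s\Gamma_t$,
\[
\av_{3N}W_{3N-1}-\sum_{t=2N+1}^{3N-1}\av_t\Gamma_t=\sum_{s=2N+1}^{3N-1}(\av_{s+1}W_s-\av_sW_s).
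\]
The term of index $s$ on the right equals $[\av_sW_s-W_s(\sigma(s))]/|R_{s+1}|$. Since $W_s$ depends on $Z_1,\ldots,Z_{s-1}$ only, these terms are martingale differences, and they are bounded by $4N/(n/2)\le1$. By Azuma's inequality, their sum is at most $\sqrt{2Nd}$ with probability at least $1-e^{-d}$.

Now let $y_j(i)=\int(p\wedge q-m_j\wedge q)(i,x)\,d\mu(x)$. The map $y\mapsto y\wedge q$ being concave, the definition of $m_{j+1}$ gives
\[
\sum_{t\in\cT_j}\Gamma_t\ge2^{j+1}y_{j+1}-2^jy_j.
\]
Summing over $j$, we get $W_{3N-1}\ge Ny_J-1$. Together with \eqref{eq-sum}, this shows that $\av_{3N}y_J\le C\sqrt{d/N}$ with probability at least $1-6e^{-d}$.

By \eqref{eq-overlap}, $\|\widetilde P_i-Q_i\|\le\norm{P_i\et-Q_i}+y_J(i)$. By Hoeffding's inequality for sampling without replacement, the average of $\norm{P_i\et-Q_i}$ over $R_{3N}$ is at most $\gell(\gP\et,\gQ)/n+\sqrt{d/n}$ with probability at least $1-e^{-d}$. Therefore
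\[
\Delta=\frac1{|R_{3N}|}\sum_{i\in R_{3N}}\|\widetilde P_i-Q_i\|-\frac{\gell(\gP\et,\gQ)}n
\]
satisfies $\P[\Delta>C_1\sqrt{d/n}]\le7e^{-d}$ for some universal $C_1\ge4$. This also holds for $d>N$, because $\Delta\le1$.

Since $q\in\cM_{d'}$ for all $d'\ge d$, the same bound holds with $d'$ in place of $d$, and
\[
\E\exp\left[\frac{n\Delta_+^2}{2C_1^2}\right]\le e^{d/2}+7\sum_{d'\ge d}e^{(d'+1)/2-d'}\le e^{3d}.
\]
Each index belongs to $R_{3N}$ with probability $|R_{3N}|/n$, independently of $\bsX$. The total variation distance is convex and decreases under marginalization, hence
\[
\gell(\widehat\gP,\gQ)-\gell(\gP\et,\gQ)\le n\,\E[\Delta\,|\,\bsX].
\]
By Jensen's and Markov's inequalities, the right-hand side is at most $C_1\sqrt{2n(3d+\xi)}$ with probability at least $1-e^{-\xi}$. This proves Theorem~\ref{thm-2}.

\subsection{Proof of Lemma~\ref{lem-neutral}}
For $\tau\ge0$, let $u_\tau(x)=\min\{y\ge0,\ H(x,y)\le\tau\}\le\overline u(x)$. By continuity,
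\begin{equation}\label{eq-level}
H(x,u_\tau(x))\le\tau,\quad\text{with equality when }u_\tau(x)>0.
\end{equation}
The map $\tau\mapsto u_\tau(x)$ is nonincreasing and right-continuous, and it vanishes for $\tau\ge\sup H$. Hence there is a smallest $\tau\ge0$ such that $\int u_\tau\,d\mu\le1$. If it is 0, then $u=u_0$ is a solution, by \eqref{eq-level}.

Otherwise, $u^-=\lim_{\tau'\uparrow\tau}u_{\tau'}$ also satisfies \eqref{eq-level}, and $\int u^-d\mu\ge1$ by dominated convergence. Let $u=u^-$ where the auxiliary coordinate of $x$ is at most $a$, and $u=u_\tau$ elsewhere. The integral of $u$ is continuous in $a\in[0,1]$, and we take the smallest $a$ for which it equals 1. Then $H(x,u(x))\le\tau=\int H(x',u(x'))u(x')\,d\mu(x')$.

\subsection{Proof of Lemma~\ref{lem-test}}
We work conditionally on the observations that precede $\cT$. Note that $|\widetilde h|\le2\lambda|h|\le1/8$, so that $|Y_t|\le1/4$. By Lemma~\ref{lem-neutral}, $\sum wK_tY_t\le0$ for all $t$. The final products $K=\prod_{t\in\cT}(1+Y_t)$ therefore satisfy $\sum wK\le1$.

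Given $Z_1,\ldots,Z_{t-1}$, the variable $Y_t$ has mean $(S_t-U_t)\widetilde h_t$, and its second moment is at most
\[
2(S_t+U_t)\widetilde h_t^2\le8\lambda^2(S_t+U_t)h_t^2.
\]
As $(1+y)^{-1}\le1-y+2y^2$ for $y\ge-1/2$, the conditional mean of $(1+Y_t)^{-1}$ is at most
\[
\exp\big[-(S_t-U_t)\widetilde h_t+16\lambda^2(S_t+U_t)h_t^2\big]=\exp\big[-\lambda(S_t-U_t)h_t+32\lambda^2U_th_t^2\big].
\]
Setting $\Sigma=\sum_t[\lambda(S_t-U_t)h_t-32\lambda^2U_th_t^2]$, we obtain $\E[e^\Sigma/K]\le1$ for each triple. With probability at least $1-e^{-\zeta}$, we thus have $\sum we^\Sigma/K\le e^\zeta$, and then $\sum we^{\Sigma/2}\le e^{\zeta/2}$ by the Cauchy--Schwarz inequality. On this event, a subfamily of weight at least $e^{-L}$ contains a triple with $\Sigma\le2L+\zeta$.

\subsection{The first family and the proof of Lemma~\ref{lem-ref}}\label{pf-ref}
Let $d\le N$ be such that $\cM_d\ne\varnothing$, and $\Lambda=\log(eN/d)\in[1,N]$.

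\medskip\noindent{\em Step 1: dominating a fraction of the sample.}
A nonempty set $I\subset\{1,\ldots,N\}$ is called {\em degenerate} if it has a subset $I^\circ$ such that
\[
|I^\circ|>|I|/8\quad\text{and}\quad\sup_{r\in\cM_d}\min_{l\in I^\circ}r(Z_l)=+\infty.
\]
In this case we fix such a subset. Any other nonempty set $I$ is called {\em regular}.

If $I$ is regular, there is an integer $M$ such that each $r\in\cM_d$ satisfies $r(Z_l)>M$ for at most $|I|/8$ indices $l\in I$. The vectors $\overline r=(\lceil r(Z_l)\rceil\wedge M)_{l\in I}$ take finitely many values. The zero-sum game on these values with payoff $\sum_{l\in I}\operatorname{sign}(\overline q_l-\overline r_l)$ is antisymmetric, so its value is 0. An optimal strategy (a maximal lottery in the sense of \citealp{Fishburn}) provides a finitely supported probability $\pi_I$ on $\cM_d$ such that, for every $q\in\cM_d$, the mean of $|\{l\in I,\ \overline q_l>\overline r_l\}|$ under $r\sim\pi_I$ is at most $|I|/2$.

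If $r(Z_l)+1<q(Z_l)\le M$, then $\overline q_l>\overline r_l$. Hence the set
\[
I(q,r)=\{l\in I,\ q(Z_l)>r(Z_l)+1\}
\]
has mean cardinality at most $5|I|/8$, and Markov's inequality gives
\begin{equation}\label{eq-lottery}
\pi_I\big(\{r,\ |I(q,r)|\le7|I|/8\}\big)\ge2/7\quad\text{for all }q\in\cM_d.
\end{equation}

\medskip\noindent{\em Step 2: the family.}
Given $Z_1,\ldots,Z_N$, consider the following random chain, started from $I_0=\{1,\ldots,N\}$.
\begin{itemize}
\item If $I_{j-1}$ is empty, $r_j=0$ and $I_j=\varnothing$.
\item If $I_{j-1}$ is degenerate, $r_j=0$ and $I_j=I_{j-1}\setminus I_{j-1}^\circ$.
\item If $I_{j-1}$ is regular, $r_j$ is drawn from $\pi_{I_{j-1}}$, and then $I_j$ is drawn uniformly among the distinct sets $I_{j-1}(r,r_j)$, $r\in\cM_d$. By Sauer's lemma, there are at most $e^{d\Lambda}$ of them.
\end{itemize}
Let $\Pi_{d,k}$ be the distribution of $g=1+r_1+\cdots+r_k$, which is finitely supported. The first family consists of the tests
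\[
h(z,y)=\big(1-2^ky/g(z)\big)_+,
\]
with rate $1/64$ and weight $2^{-d-k}\Pi_{d,k}(g)$, for all $d$ as above, $1\le k\le5N$ and $g$ in the support of $\Pi_{d,k}$.

Now fix $q\in\cM_d$. A chain of length $k$ is {\em faithful} if, at each regular step, $I_j=I_{j-1}(q,r_j)$ and $|I_j|\le7|I_{j-1}|/8$. By \eqref{eq-lottery}, this has probability at least $(2e^{-d\Lambda}/7)^k\ge e^{-3kd\Lambda}$.

\medskip\noindent{\em Step 3: faithful chains dominate $q$.}
Let $\mathcal A_k$ be the class of intersections of $k$ sets, each of which is $\cZ$, $\{r<q-1\}$ or $\{r\le Nq\}$ with $r\in\cM_d$. This class is deterministic and has at most $[3(2eN/d)^d]^k\le e^{3kd\Lambda}$ traces on $2N$ points.

To a faithful chain we associate $A=\bigcap_{j\le k}A_j\in\mathcal A_k$ as follows. At a regular step, $A_j=\{r_j<q-1\}$. At a degenerate step, $A_j=\{r_j'\le Nq\}$, where $r_j'\in\cM_d$ exceeds $Nq$ at all the points $Z_l$, $l\in I_{j-1}^\circ$. Otherwise $A_j=\cZ$. By induction, $Z_l\in A$ implies $l\in I_k$, so that
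\[
n(A):=|\{l\le N,\ Z_l\in A\}|\le(7/8)^kN.
\]
Moreover, $\{q>g\}\subset A\cup\bigcup_j\{r_j'>Nq\}$ and $\int q\1_{r_j'>Nq}\,d\mu_1\le1/N$. Hence
\begin{equation}\label{eq-A}
\int(p\wedge q)\1_{q>g}\,d\mu_1\le S_1(A)+k/N.
\end{equation}

To bound $S_1(A)$, we use the classical symmetrization argument for relative deviations. Condition on the blocks $\{\sigma(t),\ t\equiv l\bmod N\}$, $1\le l\le N$, which have at most 16 elements each. Then $Z_1,\ldots,Z_N$ are independent, and the mean of $n(A)$ is at least $nS_1(A)/16$ for every fixed set $A$. Let $(Z_l')$ be an independent copy of $(Z_l)$, $e_l=\1_A(Z_l)$ and $e_l'=\1_A(Z_l')$. With independent random signs $\eps_l$, Jensen's inequality and the exchange of $Z_l$ with $Z_l'$ give
\begin{align*}
\E\sup_{A\in\mathcal A_k}\exp\left[\frac{nS_1(A)}{32}-\frac{3n(A)}2\right]
&\le\E\sup_{A\in\mathcal A_k}\exp\sum_{l=1}^N\left[\eps_l(e_l'-e_l)-\frac{e_l+e_l'}2\right]\\
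&\le e^{3kd\Lambda}.
\end{align*}
The last inequality follows by summing over the traces, since $\cosh(e_l'-e_l)\le\exp[(e_l+e_l')/2]$. We apply Markov's inequality at level $e^{-kd}$ for each $k\ge1$ and use \eqref{eq-A}. With probability at least $1-2e^{-d}$, for all $k$ and all faithful chains of length $k$,
\begin{equation}\label{eq-g}
\int(p\wedge q)\1_{q>g}\,d\mu_1\le C\big[(7/8)^k+kd\Lambda/N\big].
\end{equation}

\medskip\noindent{\em Step 4: from $g$ to $\nu_0$.}
For each $k\le5N$, the tests that come from faithful chains have total weight at least $e^{-5kd\Lambda}$. They take values in $[0,1]$ and satisfy $U_th_t\le2^{-k}\mu_tg\le(k+1)2^{-k}$. By Lemma~\ref{lem-test} with $\zeta=d$, with probability at least $1-e^{-d}$, there is for each $k\le5N$ a faithful chain such that
\[
\frac1N\sum_{t=N+1}^{2N}S_th_t\le\frac32(k+1)2^{-k}+\frac{Ckd\Lambda}N.
\]
As $h$ is convex in $y$, it follows from \eqref{eq-dom} that
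\[
S_{2N+1}(g>2^{k+1}\nu_0)\le2S_{2N+1}h(\cdot,\nu_0)\le\frac4N\sum_{t=N+1}^{2N}S_th_t.
\]
Combining these inequalities with \eqref{eq-g}, we get, for all $1\le k\le5N$,
\[
\int(p\wedge q)\1_{q>2^{k+1}\nu_0}\,d\overline\mu\le C\big[(7/8)^k+kd\Lambda/N\big].
\]
For $a\ge4$, take the largest $k\le\lceil4\Lambda\rceil$ such that $2^{k+1}\le a$. Since $7/8<2^{-1/6}$ and $(7/8)^{4\Lambda}\le\sqrt{d/N}$, we have $(7/8)^k\le Ca^{-1/6}+\sqrt{d/N}$. Besides, $kd\Lambda/N\le5\Lambda^2d/N\le C\sqrt{d/N}$. This gives \eqref{eq-tail}, which is trivial for $a<4$.

\subsection{The second family and the proof of Lemma~\ref{lem-epoch}}\label{pf-epoch}
Write $T=2^j$, $m=m_j$ and $\nu=1+\nu_0+m$, so that $\mu_t\nu\le3$. Sums over $t$ run over $\cT_j$, and we recall that $\mu_t\le2\overline\mu$. Since $G_t(q)\le2q$, the result is trivial for $d>T$. For $d\le T$ with $\cM_d\ne\varnothing$, set
\[
\eta=\sqrt{d/T},\qquad a_k=4^{6k},\qquad\varrho_k=4^ka_k,
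\]
and let $k\et$ be the smallest positive integer with $4^{-k\et}\le\eta$. Then
\begin{equation}\label{eq-kstar}
4^{-k\et}\le\eta\le4^{1-k\et},\qquad\eta2^{k\et}\le2,\qquad\eta k\et\le1.
\end{equation}

\medskip\noindent{\em Step 1: the family.}
Let $\cQ$ be an $\eta$-net in $\mathbb L_1(\overline\mu)$ of $\{q\wedge a_{k\et}\nu,\ q\in\cM_d\}$, contained in this class. We have $\dim\cQ\le d$. By Haussler's bound for the probability proportional to $\nu\cdot\overline\mu$, we may assume that $\log|\cQ|\le Cdk\et$. For $r\in\cQ$ and $1\le k\le k\et$, let $s_r=(r-m)/(\eta\nu)$ and
\begin{align*}
h^r(\cdot,y)&=\cl\left(\frac{r-(m+y)/2}{\eta\nu}\right)=\cl\left(s_r-\frac{y-m}{2\eta\nu}\right),\\
\chi^k(\cdot,y)&=\cl\left(2-\frac y{a_k\nu}\right),\\
h^{r,k}&=\chi^k\big(h^r\1_{|s_r|\le\varrho_k}+\1_{s_r>\varrho_k}\big),\qquad e^{r,k}=(1-\chi^k)h^r.
\end{align*}
All of these are tests with values in $[0,1]$.

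Let $\theta_k(s)=s$ for $|s|\le\varrho_k$, and $\theta_k(s)=(\varrho_k+1)\operatorname{sign}(s)$ otherwise. Then
\[
|h^{r,k}-h^{r',k}|\le\chi^k|\theta_k(s_r)-\theta_k(s_{r'})|\quad\text{for all }r,r'\in\cQ.
\]
As $\theta_k$ is nondecreasing, Haussler's bound provides $\cQ_k\subset\cQ$ with $\log|\cQ_k|\le Cdk$ and, for each $r\in\cQ$, an element $r_k\in\cQ_k$ such that $\int|\theta_k(s_r)-\theta_k(s_{r_k})|\nu\,d\overline\mu\le1/\varrho_k$. Since $u_t\le2a_k\nu$ wherever $\chi^k_t\ne0$, whatever the forecast $u_t$,
\begin{equation}\label{eq-net}
U_t\big|h_t^{r,k}-h_t^{r_k,k}\big|\le4\cdot4^{-k}.
\end{equation}

For $r\in\cQ$, set $H^0=0$, $H^k=h^{r_k,k}$ for $1\le k\le k\et$, $H^{k\et+1}=h^r$, and $D^k=H^k-H^{k-1}$. When $r$ varies, there are at most $e^{Cdk}$ distinct tests $D^k$. The second family contains, for each $d$ as above,
\begin{itemize}
\item for $1\le k\le k\et+1$, the tests $D^k$ with rate $\lambda_k=c\eta2^k$;
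\item for $1\le k\le k\et$, the tests $-e^{r,k}$ with rate $1/64$.
\end{itemize}
Here $c\le1/64$ is a universal constant to be fixed in Step~5, so that $\lambda_k\le1/16$. For given $d$ and $k$, each of the two groups receives the weight $2^{-d-k-1}$, which is shared equally among its distinct tests.

From now on we work on the event of Lemma~\ref{lem-test}. Considering subfamilies reduced to one triple, we see that \eqref{eq-test} holds for each $D^k$ with $L=Cdk$, and for each $-e^{r,k}$ with $L=Cdk\et$.

\medskip\noindent{\em Step 2: reduction to the net.}
Let $q\in\cM_d$ satisfy \eqref{eq-tail}, $q'=q\wedge a_{k\et}\nu$, and let $r\in\cQ$ be such that $\overline\mu|q'-r|\le\eta$. Since $m\le\nu$,
\[
G_t(q)\le G_t(r)+4|q'-r|+(p\wedge q)\1_{q>a_{k\et}\nu}.
\]
Distinguishing whether $q>a_k\nu/4$ or not, we also find that
\[
(p\wedge r)\1_{r>a_k\nu/2}\le(p\wedge q)\1_{q>a_k\nu/4}+2|q'-r|.
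\]
Using \eqref{eq-tail}, \eqref{eq-kstar}, $\nu\ge\nu_0$ and $\sqrt{d/N}\le\eta$, we deduce that
\begin{align}
\int G_t(q)\,d\mu_t&\le\int G_t(r)\,d\mu_t+C\eta,\label{eq-qr}\\
\int(p\wedge r)\1_{r>a_k\nu/2}\,d\mu_t&\le C4^{-k}\quad\text{for }1\le k\le k\et.\label{eq-tailr}
\end{align}

\medskip\noindent{\em Step 3: the negative terms.}
Write $h_t=h^r_t=\cl((r-v_t)/(\eta\nu))$ and, for a function $f\ge0$,
\[
B_t(f)=r+h_t(f-r)-f\wedge r=h_t(f-r)_++(1-h_t)(r-f)_+.
\]
As $p+m-2v_t=p-u_t$,
\[
G_t(r)=h_t(p-u_t)-B_t(p)-B_t(m)+2B_t(v_t).
\]
The function $B_t(v_t)$ vanishes unless $0<r-v_t<\eta\nu$, hence $B_t(v_t)\le\eta\nu$. Besides, $h_tp-B_t(p)\le h_t(p\wedge r)$. Introduce the nonnegative measure $S_t'=S_t-(p\wedge r)\cdot\mu_t$ and the nonnegative numbers
\[
\beta=\sum_t\int B_t(m)\,d\mu_t,\qquad\beta'=\sum_tS_t'h_t.
\]
Integrating and summing over $t$, we obtain
\begin{equation}\label{eq-offset}
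\sum_t\int G_t(r)\,d\mu_t\le\sum_t(S_t-U_t)h_t-\beta-\beta'+6\eta T.
\end{equation}

\medskip\noindent{\em Step 4: the variances.}
For $1\le k\le k\et$,
\[
|h_t-h_t^{r,k}|\le e_t^{r,k}+\chi_t^k\,|h_t-\1_{r>m}|\,\1_{|r-m|>\varrho_k\eta\nu}.
\]
Observe that $B_t(m)=|h_t-\1_{r>m}|\,|r-m|$. The product of the last term with $u_t$ is therefore at most
\[
\frac{2a_k\nu B_t(m)}{\varrho_k\eta\nu}=\frac{2\cdot4^{-k}B_t(m)}\eta.
\]
As for the first term, $e_t^{r,k}\le h_t$, and $e_t^{r,k}\ne0$ implies that $r>v_t\ge u_t/2>a_k\nu/2$. By \eqref{eq-tailr},
\[
\sum_tS_te_t^{r,k}\le CT4^{-k}+\beta'.
\]
Inequality \eqref{eq-test} for the test $-e^{r,k}$ gives
\[
\sum_tU_te_t^{r,k}\le2\sum_tS_te_t^{r,k}+C(dk\et+\zeta),
\]
and $dk\et=T\eta^2k\et\le4T4^{-k}$ by \eqref{eq-kstar}. Putting these bounds together with \eqref{eq-net}, we get
\[
\sum_tU_t|h_t-H_t^k|\le C\left[4^{-k}\left(T+\frac\beta\eta\right)+\beta'+\zeta\right].
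\]
This is also true, trivially, for $k=0$ and $k=k\et+1$. Since $|D^k|\le1$, there is a universal $C_2\ge1$, which does not depend on $c$, such that
\begin{equation}\label{eq-variance}
\sum_tU_t(D_t^k)^2\le C_2\left[4^{-k}\left(T+\frac\beta\eta\right)+\beta'+\zeta\right]\quad\text{for }1\le k\le k\et+1.
\end{equation}

\medskip\noindent{\em Step 5: chaining.}
We have $h^r=\sum_kD^k$, $\sum_k\lambda_k4^{-k}\le c\eta$ and, by \eqref{eq-kstar}, $\sum_k\lambda_k\le8c$. Summing \eqref{eq-test} over the tests $D^k$ and using \eqref{eq-variance}, we obtain
\[
\sum_t(S_t-U_t)h_t\le32cC_2\big[\eta T+\beta+8\beta'+8\zeta\big]+\sum_{k\ge1}\frac{Cdk+\zeta}{c\eta2^k}.
\]
With $c=1/(256C_2)$, the right-hand side is at most $\beta+\beta'+C[\eta T+(d+\zeta)/\eta]$. The terms $\beta$ and $\beta'$ cancel those of \eqref{eq-offset}. Since $\eta T=d/\eta=\sqrt{Td}$, the lemma follows from \eqref{eq-qr}.

\section{Other proofs}\label{sect-7}
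\subsection{Proof of Proposition~\ref{prop-degree}}\label{pf-degree}
Let $k\ge D$. Assume that there are $z_1,\ldots,z_k$, $g_1,\ldots,g_k$ and, for each $A\subset\{1,\ldots,k\}$, an element $q_A$ of degree at most $D$ with $\{l,\,q_A(z_l)>g_l\}=A$. Let $A,B$ be independent uniform subsets and
\[
F(A,B)=\{l,\ q_B(z_l)>q_A(z_l)\}.
\]
The sets $F(A,B)$ and $B$ agree on $A\triangle B$. Given that $l\notin A\cup B$, they disagree at $l$ with probability at most $1/2$, by symmetry. Hence $\E|F(A,B)\triangle B|\le k/4+k/8$, and we may fix $A$ so that this bound holds for the expectation over $B$.

When $B$ varies, $F(A,B)$ takes at most $(ek/D)^D$ values, because $V(q_A)\le D$. For a fixed set $F$, the variable $k/2-|F\triangle B|$ is centred and sub-Gaussian with variance factor $k/4$. The maximal inequality for such variables gives
\[
k/8\le\sqrt{(kD/2)\log(ek/D)}.
\]
In other words $k/D\le32\log(ek/D)$, which implies that $k<202D$.

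\subsection{Proof of Proposition~\ref{prop-var}}
(i) Let
\[
\gT(\gP,\gQ)=\sum_{i=1}^n\big[P_if_{(P_i,Q_i)}-f_{(P_i,Q_i)}(X_i)\big],\qquad\gT(\gP)=\sup_{\gQ\in\sbM}\gT(\gP,\gQ),
\]
and let $\widehat\gP$ minimize $\gT$ over $\sbM$ up to $b$. Since $\gT(\gP,\gQ)+\gT(\gQ,\gP)=\gell(\gP,\gQ)$, we have $\gell(\widehat\gP,\overline\gP)\le2\gT(\overline\gP)+b$. Moreover $\E\gT(\overline\gP,\gQ)\le\gell(\gP\et,\overline\gP)$ for all $\gQ$. By the bounded differences inequality, with probability at least $1-e^{-\xi}$,
\[
\gT(\overline\gP)\le\gell(\gP\et,\overline\gP)+b\big[\gw(\overline\gP)+\sqrt{n\xi/2}\big].
\]
The triangle inequality concludes the proof.

(ii) Let $E$ be the disjoint union of two countably infinite sets $E_0$ and $\{e_1,e_2,\ldots\}$. The class $\cF$ consists of the functions $\pm\1_A$, $A\subset E_0$, and $\1_{\{e_j\}}-\1_{\{e_k\}}$, $j,k\ge1$. Let $\mathscr P=\{U_1,U_2,\ldots\}$ be the set of the uniform distributions on the nonempty finite subsets of $E_0$, and let $\sM$ consist of the probabilities
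\[
Q_j=\tfrac23U_j+\tfrac13\delta_{e_j}.
\]
Then $\ell(U_j,Q_j)=1/3$. For $j\ne k$, $\ell(Q_j,Q_k)=2/3$, and this value is reached at $f_{(Q_j,Q_k)}=\1_{\{e_j\}}-\1_{\{e_k\}}$. If $N_k$ is the number of observations equal to $e_k$,
\[
\gw\le\E\sup_k|N_k-\E N_k|\le\Big(\sum_k\operatorname{Var}N_k\Big)^{1/2}\le\sqrt n.
\]
Now let $S$ be a uniform subset of size $k>n$ of a fixed subset of $E_0$ of size $k^2$, and let $P\et$ be uniform on $S$. The set $A=S\setminus\{X_1,\ldots,X_n\}$ satisfies $P\et(A)\ge1-n/k$. Given $\bsX$, any fixed point belongs to $A$ with probability at most $1/k$, so that $\E\widehat P(A)\le1/k$. The Bayes risk is therefore at least $1-(n+1)/k$, and $k$ is arbitrary.

\subsection{Proof of Theorem~\ref{thm-3}}
We use weighted quantiles of the densities, as in \citet{KST} and \citet{AACSSZ}, and we smooth their rank over a window, which the former do for computational reasons. Let $\delta=\gamma/2$ and $\varphi(y)=\cl(1-y/\delta)$. For a finitely supported probability $\pi$ on $\cM$, $q\in\cM$, $s\in[0,1]$ and $\tau\in[0,1-\delta]$, set
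\[
\rho_{\pi,q,s}=\sum_r\pi(r)\big(\1_{r>q}+s\1_{r=q}\big),\qquad f_{\pi,q,\tau}=\int_0^1\varphi(\rho_{\pi,q,s}-\tau)\,ds,
\]
and
\[
\gT(q)=\sup_{\pi,\tau}\Big[Qf_{\pi,q,\tau}-\frac1n\sum_{i=1}^nf_{\pi,q,\tau}(X_i)\Big].
\]
By continuity, the supremum may be restricted to a countable set. We first show that there is a probability $\widehat P$ such that
\begin{equation}\label{eq-feasible}
(1-\delta)\|\widehat P-Q\|\le\gT(q)\quad\text{for all }Q\in\sM.
\end{equation}

Fix $\pi$, and let $t\mapsto m_t(x)$ be the nonincreasing quantile function of $q(x)$ under $q\sim\pi$. If $q\sim\pi$ and $s$ is uniform and independent of $q$, then $\rho=\rho_{\pi,q,s}(x)$ is uniform on $[0,1]$ and $q(x)=m_\rho(x)$ almost surely. Consequently, for all $x\in E$,
\[
\sum_q\pi(q)\big[Qf_{\pi,q,\tau}-f_{\pi,q,\tau}(x)\big]=\frac1\delta\int_\tau^{\tau+\delta}\Phi(t)\,dt,\qquad\Phi(t)=\int_0^t(\mu m_{t'}-1)\,dt'.
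\]
The function $\Phi$ is concave and vanishes at 0 and 1. Let $t\et\in(0,1)$ be a maximizer. Then $\mu m_{t\et-}\ge1\ge\mu m_{t\et+}$, so that some convex combination $m$ of $m_{t\et-}$ and $m_{t\et+}$ is a probability density. It satisfies
\[
\sum_q\pi(q)\norm{m\cdot\mu-Q}=\int\!\!\int_0^{t\et}(m_t-m)\,dt\,d\mu=\Phi(t\et).
\]
For $\tau=(1-\delta)t\et$, concavity gives $\Phi\ge(1-\delta)\Phi(t\et)$ on $[\tau,\tau+\delta]$. We have thus found, for each $\pi$, a density $m$ with
\[
(1-\delta)\sum_q\pi(q)\norm{m\cdot\mu-Q}\le\sum_q\pi(q)\gT(q).
\]

The distance being convex, the separation theorem in $\R^k$ provides a density $m^{(k)}$ that satisfies \eqref{eq-feasible} up to $1/k$ for the first $k$ elements of $\sM$. By the theorem of \citet{Komlos}, a bounded sequence in $\mathbb L_1(\mu)$ has a subsequence whose Ces\`aro means converge almost everywhere. The limit $m$ obtained in this way from $(m^{(k)})$ has integral at most 1. By concavity and dominated convergence, $(1-\delta)[1-\mu(m\wedge q)]\le\gT(q)$ for all $q\in\cM$. Adding the constant $1-\mu m$ to $m$, we obtain \eqref{eq-feasible}. All these densities can be taken in the separable space of integrable functions that are measurable for the $\sigma$-algebra generated by $\cM$. The von Neumann selection theorem then provides a universally measurable choice of $\widehat P$.

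It remains to bound $\gT(\overline p)$. We have $\gT(\overline p)\le\|P\et-\overline P\|+D$ with
\[
D=\sup_{\pi,\tau}\Big[P\et f_{\pi,\overline p,\tau}-\frac1n\sum_{i=1}^nf_{\pi,\overline p,\tau}(X_i)\Big],
\]
and $D\le\E D+\sqrt{\xi/(2n)}$ with probability at least $1-e^{-\xi}$, by the bounded differences inequality. We use symmetrization and the contraction principle \citep[Section~4.2]{LT}, according to which composition with an $L$-Lipschitz map multiplies the expected supremum of a Rademacher process by at most $L$. The map $\varphi$ is $(1/\delta)$-Lipschitz, $\rho_{\pi,\overline p,s}$ is linear in $\pi$, and $\1_{q>\overline p}+s\1_{q=\overline p}$ is a 2-Lipschitz function of $f_{(\overline P,Q)}$. Hence
\[
n\E D\le\frac2\delta\int_0^1\E\sup_{\pi,\tau}\sum_{i=1}^n\eps_i\big[\rho_{\pi,\overline p,s}(X_i)-\tau\big]ds\le\frac2\delta\big[2\gw^\circ(\overline P)+\sqrt n\big].
\]
We conclude with \eqref{eq-feasible}, the triangle inequality and $(1-\delta)^{-1}\le1+\gamma\le2$.

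\end{document}
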